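\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\dS}{\mathbb S_1^{n+1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\hm}{\mathfrak h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hypersurfaces with mean curvature one in the steady state space]
{The complete spacelike hypersurfaces with mean curvature one in the steady state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C42, 53C50, 35J60}
\keywords{de Sitter space, steady state space, spacelike hypersurface, mean curvature, asymptotic boundary, Riesz measure}

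\begin{abstract}
We classify the complete spacelike hypersurfaces with constant mean curvature $H=1$ in the steady state space, and in
the whole of de Sitter space, in every dimension $n\ge3$ and with no hypothesis at infinity. Such a hypersurface is
properly embedded, and it determines a compact set $\Lambda$ in the future infinity together with a finite measure
$\mu$ on $\Lambda$. We prove that the pair $(\Lambda,\mu)$ determines the hypersurface. Moreover, if a set with more
than one point occurs at all, then every finite measure on it occurs, and the hypersurfaces with that asymptotic
boundary form a space homeomorphic to the cone of measures on $\Lambda$. The flat slices correspond to Dirac masses,
and the hyperbolic cylinders to round spheres with the zero measure. The sets which occur are characterized by a
curvature condition on their complement. They include all nonempty compact sets of upper Minkowski dimension less than
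$(n-2)/2$, and this bound is sharp.
\end{abstract}

\maketitle

\section{The steady state space and its future infinity}

Throughout the paper $n\ge3$ and
\[
s=\frac{n-2}{2}.
\]
We write the vectors of Lorentz--Minkowski space $\R^{n+2}_1$ as $X=(X_0,\vec X)$, so that
$\ip XX=-X_0^2+|\vec X|^2$. De Sitter space is the quadric $\dS=\{\ip XX=1\}$, time-oriented by $X_0$. Its future
infinity $\mathcal J^+$ is a copy of the unit sphere $(\Sn,g_0)$: we say that $X$ tends to $\xi\in\Sn$ when
$X_0\to+\infty$ and $\vec X/X_0\to\xi$. The isometries which preserve the time orientation act on $\mathcal J^+$ as
the M\"obius group. Distances in $\Sn$ will always be chordal.

A point $\xi\in\Sn$ gives a past-pointing null vector $a=-(1,\xi)$ and a half of de Sitter space,
\[
\mathcal H^{n+1}_\xi=\{X\in\dS:\ip Xa>0\}.
\]
This is the steady state space of Bondi, Gold and Hoyle (see \cite[Section 5.2]{HE}). It is foliated by the flat,
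totally umbilical \emph{slices} $L_\tau=\{\ip Xa=\tau\}$, $\tau>0$. Each of them is asymptotic to the single point
$\xi$ of $\mathcal J^+$.

We shall need some potential theory on $\mathcal J^+$. Let $\cL=-\Delta_0+n(n-2)/4$ be the conformal Laplacian of $\Sn$.
A function on a domain of $\Sn$ is called \emph{harmonic} if it is annihilated by $\cL$. Up to a constant factor, the
Green function of $\cL$ is
\[
G(x,y)=\Big(\frac{2}{|x-y|}\Big)^{n-2},
\]
and we put $G\mu=\int G(\cdot,y)\,d\mu(y)$. All measures are nonnegative Borel measures.

Suppose that $\Lambda\subset\Sn$ is a compact polar set, that is, a compact set of zero Newtonian capacity. Then
$\Omega=\Sn\setminus\Lambda$ is connected and dense. Every smooth $U\ge0$ with $\cL U\ge0$ on $\Omega$ has a unique Riesz
decomposition
\begin{equation}\label{riesz}
U=h+P,\qquad h=G\mu,\quad P=G\nu,
\end{equation}
with $\mu$ a finite measure on $\Lambda$ and $\nu$ a finite measure on $\Omega$. The function $h$ is the greatest
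harmonic minorant of $U$ in $\Omega$. In particular, \emph{a harmonic function on $\Omega$ which lies below a multiple
of $P$ is nonpositive}, and two measures on $\Lambda$ satisfy $\mu_1\le\mu_2$ if and only if $G\mu_1\le G\mu_2$ in
$\Omega$. After stereographic projection these are classical facts \cite[Chapters 4 and 5]{AG}.

\section{Spacelike hypersurfaces and conformal metrics}

Hypersurfaces are connected, immersed, and taken up to reparametrization. Let $\psi:\Sigma^n\to\dS$ be spacelike, with
future-pointing unit normal $N$. We define the shape operator $B$ by $dN=d\psi\circ B$, and the mean curvature by
$H=\frac1n\tr B$. The slices have $N=X-a/\tau$, $B=I$ and $H=1$. As in \cite{AA}, a hypersurface of
$\mathcal H^{n+1}_\xi$ is \emph{bounded away from the future infinity} if $\ip\psi a$ is bounded above, and
\emph{bounded away from the past infinity} if $\ip\psi a$ has a positive lower bound.

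Goddard \cite{Go} conjectured that complete spacelike hypersurfaces of $\dS$ with constant mean curvature are totally
umbilical. This is true for surfaces with $H^2\le1$ and for $H^2<4(n-1)/n^2$ \cite{Ak,Ra}, and in the compact case
\cite{Mo1}. It is false in general, as the hyperbolic cylinders show, and so the problem became that of describing all
the complete examples. Albujer and Al\'\i as \cite{AA} singled out the value $H=1$: it is forced on any complete
hypersurface of constant mean curvature lying between two slices. In dimension two they showed that such a surface is
a slice. Our purpose is to solve the description problem for $H=1$ in all higher dimensions. The answer is
Theorem~\ref{main}. The case $H=-1$ follows by reversing time.

The null vector field $\zeta=\psi+N$ is future-pointing, so that
\[
\zeta=e^{w}(1,\cG)
\]
for a function $w$ and a map $\cG:\Sigma\to\Sn$, the \emph{Gauss map}. The point $\cG(p)$ is the future endpoint of the
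normal geodesic through $\psi(p)$. Since $d\zeta=d\psi\circ(I+B)$, we have
\begin{equation}\label{metric}
g:=e^{2w}\cG^*g_0=\ip{(I+B)\,\cdot}{(I+B)\,\cdot}.
\end{equation}
For a Riemannian metric $g$ we denote by $S$ its Schouten tensor, seen as an endomorphism, and we put $J=\tr S$. Thus
$\Ric=(n-2)S+JI$, and the scalar curvature is $2(n-1)J$. The next lemma is the de Sitter form of the correspondence
between hypersurfaces of hyperbolic space and conformal metrics due to Espinar, G\'alvez and Mira \cite{EGM}; see also
\cite{BEQ}.

\begin{lemma}\label{corr}
If $B>-I$, then $\cG$ is a local diffeomorphism and the metric \eqref{metric} satisfies
\begin{equation}\label{SB}
I+2S=2(I+B)^{-1}.
\end{equation}
Conversely, let $g=e^{2w}g_0$ be a metric with $I+2S>0$ on a domain $\Omega\subset\Sn$. Then there is exactly one
spacelike immersion $\psi:\Omega\to\dS$ with $\psi+N=e^w(1,x)$, and it has $B>-I$.
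\end{lemma}

\begin{proof}
Let $\zeta$ be a spacelike immersion of an $n$-manifold into the future light cone, with induced metric $g$. Let $\eta$
be the null normal field with $\ip\zeta\eta=-1$. Then $d\eta=d\zeta\circ T$ with $T$ self-adjoint, and the second
fundamental form of $\zeta$ is $g(T\cdot,\cdot)\zeta+g\,\eta$. The Gauss equation gives $T=-S$. If $\zeta=\psi+N$, then
$\eta=(N-\psi)/2$, and \eqref{SB} follows. Conversely, given $\zeta=e^w(1,x)$, we must take $\psi=\zeta/2-\eta$ and
$N=\zeta/2+\eta$. Then $d\psi=\frac12d\zeta\circ(I+2S)$, so $\psi$ has the required properties.
\end{proof}

We describe a conformal metric on a domain of $\Sn$ by $g$, by $w$, or by $U=e^{sw}$, as convenient. Recall that the
Schouten endomorphism of $e^{2\phi}g$ is
\begin{equation}\label{change}
e^{-2\phi}\big(S-\nabla^2\phi+d\phi\otimes d\phi-\tfrac12|\nabla\phi|^2I\big),
\end{equation}
and that for every function $Q$
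\begin{equation}\label{cov}
\cL U=sJU^{1+2/s},\qquad (-\Delta_g+sJ)(Q/U)=U^{-1-2/s}\cL Q.
\end{equation}
The slice $L_\tau$ corresponds to $U=\tau^sG(\cdot,\xi)$.

We call $w$ \emph{admissible} at a point if $I+2S>0$ there. By \eqref{SB}, the condition $H=1$ reads
$\tr(I+2S)^{-1}=n$, or equivalently
\begin{equation}\label{eq}
J=2\tr\big(S^2(I+2S)^{-1}\big).
\end{equation}
A smooth admissible function is a \emph{solution} if it satisfies \eqref{eq}, and a \emph{supersolution} if it
satisfies \eqref{eq} with $\ge$. A smooth function is a \emph{subsolution} if \eqref{eq} holds with $\le$ at all those
points where it is admissible. A solution is \emph{complete} if $g$ is complete. Its hypersurface is then complete too,
because $I+2S\ge I/n$.

To see the ellipticity of \eqref{eq}, let $\hm(W)=n/\tr W^{-1}$ be the harmonic mean of a positive matrix $W$. It is a
concave function, and its derivative $F=\hm^2W^{-2}/n$ satisfies
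\begin{equation}\label{F}
F>0,\qquad 1\le\tr F\le n,\qquad \tr(FW^2)=\hm^2.
\end{equation}
With derivatives taken in $g_0$, put
\[
W[w]=e^{2w}(I+2S)=(e^{2w}+1-|\nabla w|^2)I-2\nabla^2w+2\,dw\otimes dw
\]
and $\cF[w]=\hm(W[w])-e^{2w}$. Solutions and supersolutions are given by $\cF=0$ and $\cF\ge0$. By \eqref{F},
$\cF[w+c]$ is nondecreasing in the constant $c$. Comparing the harmonic and arithmetic means, we also get
\begin{equation}\label{AM}
\cF[w]\le\tfrac2n e^{2w}J=1-\tfrac2n\big(\Delta_0w+s|\nabla w|^2\big).
\end{equation}
Hence every positive harmonic function $U$ is a subsolution.

\begin{lemma}\label{compare}
Let $D$ be an open subset of $\Sn$, $D\ne\Sn$. Let $w_1$ be a subsolution and $w_2$ a supersolution in $D$, both
continuous on $\overline D$. If $w_1\le w_2$ on $\partial D$, then $w_1\le w_2$ in $D$.
\end{lemma}

\begin{proof}
Suppose that $c=\max(w_1-w_2)>0$. The set $Z$ where it is attained is a compact subset of $D$. At a point of $Z$ we have
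$W[w_1]\ge W[w_2+c]>0$. Near that point all convex combinations of $w_1$ and $w_2+c$ are therefore admissible, and
$\cF[w_1]\le0\le\cF[w_2+c]$. By the strong maximum principle $Z$ is open. Thus $Z=\Sn$, which is absurd.
\end{proof}

Let $\Lambda\subset\Sn$ be compact, with at least two points, and let $d$ be the distance to $\Lambda$. On
$\Sn\setminus\Lambda$ we define the continuous function $w_\Lambda$ by
\begin{equation}\label{wL}
e^{w_\Lambda(x)}=\max_{\xi,\xi'\in\Lambda}\frac{|\xi-\xi'|}{|x-\xi|\,|x-\xi'|}\ \ge\ \frac{\diam\Lambda}{4d(x)}.
\end{equation}
For $\xi\ne\xi'$, the quotient in \eqref{wL} is the conformal factor of the unit cylinder $\R\times\mathbb S^{n-1}$.
There $S$ has the eigenvalue $-1/2$, so this metric and its smaller multiples are nowhere admissible. Consequently
$w_\Lambda-c$ is a supremum of subsolutions for every constant $c\ge0$.

\begin{lemma}\label{convex}
Let $\psi:\Omega\to\dS$ be as in the second part of Lemma~\ref{corr}. Assume that it is complete and that
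$0\le B\le nI$, and put $\Lambda=\Sn\setminus\Omega$.
\begin{itemize}
\item[(i)] For $\xi\in\Lambda$ and $a=-(1,\xi)$, the functions $u=\ip\psi a$ and $v=\ip Na$ satisfy
$0<v/n\le u\le v$.
\item[(ii)] If $\Lambda$ has at least two points, then $w\ge w_\Lambda$, and $\psi(x)$ tends to $\xi$ whenever
$x\to\xi\in\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the induced metric. We have $v>0$, $a=\nabla u+u\psi-vN$ and $\nabla v=B\nabla u$. Moreover,
\begin{equation}\label{uv}
|\nabla u|^2=v^2-u^2,\qquad u+v=\tfrac12e^w|x-\xi|^2.
\end{equation}
Since $\xi\notin\Omega$, the function $z=u/v$ takes values in $(-1,1]$. Suppose that $z(x_0)<1/n$, and follow the unit
vector field $e=-\nabla u/|\nabla u|$ from $x_0$. Along this curve
\[
z'=-\big(1-z\ip{Be}e\big)\sqrt{1-z^2}\le-c\sqrt{1-z^2},\qquad c=\min\{1,1-nz(x_0)\}>0.
\]
Thus $z$ stays in $(-1,1/n)$, and by completeness the curve exists for all positive times. But $(\arcsin z)'\le-c$,
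a contradiction. This proves (i).

Take a second point $\xi'\in\Lambda$, with corresponding $a',u',v'$. By (i) and \eqref{uv},
\[
\tfrac12|\xi-\xi'|^2=-\ip a{a'}=vv'-uu'-\ip{\nabla u}{\nabla u'}\le2vv'\le\tfrac12e^{2w}|x-\xi|^2|x-\xi'|^2.
\]
Hence $w\ge w_\Lambda$. Now let $x\to\xi$. Then $u'\ge(u'+v')/(n+1)\ge c\,e^w\to\infty$, while $0<u=o(e^w)$. Since
$u+u'=2\psi_0-\vec\psi\cdot(\xi+\xi')$ and $|\xi+\xi'|<2$, it follows that $\psi_0\to+\infty$ and $e^w\le C\psi_0$.
Therefore $1-\vec\psi\cdot\xi/\psi_0=u/\psi_0\to0$, which means that $\psi(x)$ tends to $\xi$.
\end{proof}

\section{Spacelike hypersurfaces with mean curvature one}

Two known results will be used here. The first is the Omori--Yau maximum principle \cite{Yau}. If $f$ is a $C^2$
function bounded above on a complete manifold with Ricci curvature bounded below, then there is a sequence along which
$f\to\sup f$, $|\nabla f|\to0$ and $\limsup\Delta f\le0$. The second is the Liouville theorem of Schoen and Yau
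\cite{SY}, completed by Lesourd, Unger and Yau \cite{LUY} and by Chodosh and Li \cite[Corollary 4]{CL}.

\begin{lemma}[\cite{SY,LUY,CL}]\label{liouville}
A conformal immersion into $\Sn$ of a complete connected $n$-manifold with nonnegative scalar curvature is injective,
and the boundary of its image has zero Newtonian capacity.
\end{lemma}

In the next lemma the boundedness of $B$ is known \cite{KKN}. The convexity is the counterpart of a theorem of Treibergs
\cite{Tr} in Minkowski space.

\begin{lemma}\label{apriori}
Let $\psi:\Sigma\to\dS$ be a complete spacelike hypersurface with $H=1$. Then $0\le B\le nI$, and $\cG$ is a
diffeomorphism onto the complement $\Omega$ of a nonempty compact polar set $\Lambda$. The metric $g$ is a complete
solution on $\Omega$, and
\begin{equation}\label{bounds}
\frac{2}{n+1}I\le I+2S\le2I,\qquad |S|^2\le J\le(n+1)|S|^2.
\end{equation}
\end{lemma}

\begin{proof}
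The induced metric has $\Ric=(n-1)I-nB+B^2$, which is bounded below. For $\Phi=B-I$, Simons' identity reads
\begin{equation}\label{simons}
\Delta\Phi=|\Phi|^2(I+\Phi)-n\Phi^2.
\end{equation}
Hence $f=|\Phi|^2$ satisfies $\Delta f\ge2f^2-2nf^{3/2}$. For $y=(1+f)^{-1/2}$ we have
$y^4\Delta f=6|\nabla y|^2-2y\Delta y$, and the Omori--Yau principle applied to $-y$ shows that $f$ is bounded.

Let $\chi$ be a smooth convex function on $\R$, zero on $[0,\infty)$ and positive on $(-\infty,0)$. Let $\kappa_i$ be the
eigenvalues of $B$. By convexity, \eqref{simons} and the boundedness of $B$,
\[
\Delta\tr\chi(B)\ge\sum_i\chi'(\kappa_i)\big(|\Phi|^2\kappa_i-n(\kappa_i-1)^2\big)\ge n\sum_i|\chi'(\kappa_i)|
\ge c\tr\chi(B)
\]
for some $c>0$. A second application of the Omori--Yau principle gives $\tr\chi(B)=0$. Thus $B\ge0$, and then
$B\le nI$.

Now $g$ is complete by \eqref{metric}, and \eqref{bounds} follows from \eqref{SB} and \eqref{eq}. By
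Lemma~\ref{liouville}, $\cG$ is injective and the boundary of $\Omega=\cG(\Sigma)$ is polar. A polar set does not
separate $\Sn$, so this boundary is all of $\Lambda=\Sn\setminus\Omega$. Finally, $\Lambda\ne\emptyset$, because
$\cF[w]\ge1$ at a maximum point of $w$.
\end{proof}

From now on we identify complete hypersurfaces with $H=1$ and complete solutions $U$. By \eqref{cov} and
\eqref{bounds}, $\cL U\ge0$, so $U=h+P$ as in \eqref{riesz}. We call $\mu$ the \emph{measure at infinity} of
$\Sigma$. For the slice $L_\tau$ it is $\tau^s\delta_\xi$.

In M\"obius coordinates $y\in\R^n$, we multiply $U$, $h$ and $P$ by the usual conformal factor without changing their
names. Then $g=U^{2/s}|dy|^2$, and $h$ is harmonic in the Euclidean sense.

\begin{lemma}\label{mean}
Let $U$ be a complete solution, written in M\"obius coordinates. There is $C=C(n)$ such that, for every ball
$B_r(y)\subset\Omega$ and every constant $m\ge0$,
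\[
U(y)\le m+C\avg_{B_r(y)}(U-m)_+.
\]
\end{lemma}

\begin{proof}
Write $U=e^{sw}$. The matrix $A=(I+2S)^{-1}$ has eigenvalues in $[\frac12,\frac{n+1}2]$ and trace $n$, and
$\tr(AS)=0$. By \eqref{change},
\[
A^{ij}w_{ij}=A^{ij}w_iw_j-\tfrac n2|Dw|^2\ge-(n-1)A^{ij}w_iw_j.
\]
Since $4s\ge n-1$, it follows that $A^{ij}(U^4)_{ij}\ge0$. We apply the local maximum principle
\cite[Theorem 9.20]{GT}, with exponent $1/4$, to $U^4-m^4$. Put $t=(U-m)_+$ and $\bar t=\avg_{B_r(y)}t$. Since
$(U^4-m^4)_+^{1/4}\le C(t+m^{3/4}t^{1/4})$, we obtain
\[
U(y)^4\le m^4+C(\bar t^{\,4}+m^3\bar t)\le(m+C'\bar t)^4.\qedhere
\]
\end{proof}

\begin{theorem}\label{structure}
Every complete spacelike hypersurface of $\dS$ with $H=1$ is properly embedded, and its set of limit points in
$\mathcal J^+$ is $\Lambda$. Moreover, $U\to\infty$ at $\Lambda$. If $\Lambda$ is a single point, the hypersurface is a
slice. Otherwise $P>0$.
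\end{theorem}

\begin{proof}
Let $\Lambda=\{\xi\}$, and project stereographically from $\xi$. Then $U$ is a positive superharmonic function on
$\R^n$, so its averages over $B_r(y)$ tend to $m=\inf U$ as $r\to\infty$. Lemma~\ref{mean} gives $U\equiv m$. Hence the
hypersurface is a slice, for which the other claims are clear.

Suppose that $\Lambda$ has at least two points. If $P\equiv0$, then $S=0$ by \eqref{cov} and \eqref{bounds}, so that
$N-\psi$ is constant and the hypersurface is a slice. Thus $P>0$. By Lemma~\ref{convex} and \eqref{wL}, $U\to\infty$ at
$\Lambda$, the immersion is proper, and its limit set is $\Lambda$.

The map $f=\vec\psi/|\vec\psi|$ is a local diffeomorphism on $\Omega$, because $\psi$ is spacelike. It extends
continuously to $\Sn$ as the identity on $\Lambda$. From $\ip\psi\zeta=1$ we get $\vec\psi\cdot x>\psi_0>-|\vec\psi|$,
so $f(x)\ne-x$ and $f$ has degree one. As $\Omega$ is connected, every point outside $\Lambda$ has exactly one
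preimage. Since $f$ is open on $\Omega$ and $\Lambda$ is nowhere dense, $f$ is injective on $\Omega$. Hence so is
$\psi$.
\end{proof}

For related Bernstein and Liouville theorems in the case of one point, see Bonini, Espinar and Qing \cite{BEQ} and Li
\cite{Li}. For a general $\Lambda$ we shall need two further pieces of information about the term $P$. The first
concerns its behaviour at the unit scale of $g$, and the second its size near $\Lambda$.

\begin{lemma}\label{local}
Let $U=h+P$ be a complete solution. Let $Q$ be a positive harmonic function on $\Omega$, or let $Q=P$ if $P>0$. Then,
with norms and derivatives taken in $g$,
\[
|\nabla^jS|+|\nabla^j\log(Q/U)|\le C(n,j)\quad(j\ge1),\qquad J\le C(n)\,P/U.
\]
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$. Choose M\"obius coordinates centred at $x_0$ in which $g=e^{2w}|dy|^2$ with $w(0)=0$ and $Dw(0)=0$.
By \eqref{change} and \eqref{bounds}, $|D^2w|\le C(e^{2w}+|Dw|^2)$. So $|w|+|Dw|\le1$ on each ray from the origin up to
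a length $8r$, $r=r(n)$, for as long as the ray stays in $\Omega$. By completeness it cannot leave $\Omega$ before.
Thus $w$ is bounded in $C^2(B_{8r})$. The equation is concave, and it is uniformly elliptic along $w$ by
\eqref{bounds}. The Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} now bound all derivatives of $w$
on $B_{4r}$. This proves the assertion about $S$. The assertion about a harmonic $Q$ follows from the derivative
estimates for positive harmonic functions.

In these coordinates $-\Delta P=f:=sJe^{(s+2)w}$. We regard \eqref{simons} as a homogeneous linear elliptic system for
$\Phi$, whose coefficients have bounded derivatives of all orders. This gives
$\|\Phi\|_{C^j(B_{2r})}\le C\|\Phi\|_{L^2(B_{3r})}$. By \eqref{SB} and \eqref{eq}, $J$ is a smooth function of $\Phi$
which is comparable to $|\Phi|^2$ and vanishes to second order at $\Phi=0$. Therefore
\[
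\|f\|_{C^j(B_{2r})}\le C\int_{B_{3r}}f\le CP(0).
\]
The last inequality holds because $P$ dominates the Green potential of $f$ in $B_{4r}$. In particular
$J(0)\le CP(0)$. On $B_{2r}$, the function $P$ is the Green potential of $f$ plus a nonnegative harmonic function.
Hence $|D^jP(0)|\le CP(0)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{dominate}
Let $U=h+P$ be a complete solution. There is a positive harmonic function $Q$ on $\Omega$ such that, for all $b>1$ and
$\varepsilon>0$, we have $U\le bh+\varepsilon Q$ in some neighbourhood of $\Lambda$.
\end{lemma}

\begin{proof}
We use M\"obius coordinates in which $\Lambda$ is bounded, and in this proof $d$ is the Euclidean distance to $\Lambda$.
Then $P$ is the Newtonian potential of a Radon measure $\nu$ with $\nu(\Lambda)=0$. Choose a $\nu$-integrable function
$\vartheta\ge1$ on $\{0<d<1\}$ which tends to $\infty$ as $d\to0$. Let $\pi$ be a Borel nearest point map onto
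$\Lambda$, fix $\xi\in\Lambda$, and put
\[
Q(y)=|y-\xi|^{2-n}+\int_{\{0<d<1\}}|y-\pi(z)|^{2-n}\vartheta(z)\,d\nu(z).
\]
This is the potential of a finite measure on $\Lambda$, so it is harmonic on all of $\Omega$.

Let $0<\sigma<1/2$ and $r=\sigma d(y)$. By Harnack's inequality, $m=\sup_{B_r(y)}h$ is at most $(1+C\sigma)h(y)$. On
$B_r(y)$ we have $(U-m)_+\le P$, so Lemma~\ref{mean} gives
\[
U(y)\le(1+C\sigma)h(y)+C\avg_{B_r(y)}P.
\]
Since $|y-\pi(z)|\le2|y-z|+d(y)$,
\[
\avg_{B_r(y)}|\cdot-z|^{2-n}\le C(|y-z|+r)^{2-n}\le C_\sigma|y-\pi(z)|^{2-n}.
\]
Thus the part of $\nu$ in $\{d<\delta\}$ contributes at most $C_\sigma Q(y)/\inf_{\{d<\delta\}}\vartheta$ to the average
of $P$. The potential of the rest of $\nu$ is bounded near $\Lambda$. Taking $\delta$ small, we obtain
$U\le(1+C\sigma)h+\frac\varepsilon2Q+C'$ near $\Lambda$. As $U\to\infty$ at $\Lambda$, we have $C'\le\sigma U$ in a
smaller neighbourhood. It remains to take $\sigma$ small.
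\end{proof}

\section{A family of barriers. Uniqueness}

If the right-hand side of \eqref{eq} were absent, the solutions would be the potentials $G\mu$, and they could be
added. That term cannot be treated as a small error: for a hyperbolic cylinder it has constant size. The following
lemma is the substitute for addition, and both uniqueness and existence rest on it. Its first part inserts a harmonic
function into a solution. Its second part removes almost all of the harmonic function already present. The barrier is
an $\ell^\gamma$ sum with small $\gamma$, corrected by a gradient term in the manner of Bernstein's method.

\begin{lemma}\label{barrier}
Let $U=h+P$ be a complete solution on $\Omega$, and let $b>0$. Assume that either
\begin{itemize}
\item[(i)] $b>1$ and $Q$ is a positive harmonic function on $\Omega$, or
\item[(ii)] $b<1$, $P>0$ and $Q=KP$, where $K=K(n,b)$ is a sufficiently large constant.
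\end{itemize}
Then there are $\gamma=\gamma(n,b)\in(0,1/2]$ and a supersolution $\overline U$ on $\Omega$ such that
\begin{equation}\label{sandwich}
\max\{bU,Q\}\le\overline U\le\big((bU)^\gamma+Q^\gamma\big)^{1/\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Derivatives are taken in $g$, and the constants $C$ depend only on $n$. Put
\[
\rho=\frac QU,\qquad\ell=\frac1s\log\rho,\qquad\omega=J-\Delta\ell-s|\nabla\ell|^2,\qquad
\cD=|\nabla\ell|^2+|\nabla^2\ell|^2.
\]
By \eqref{cov}, $\omega=0$ in case (i) and $\omega=KJ/\rho$ in case (ii). By Lemma~\ref{local}, the derivatives of
$\ell$ of orders one to four are bounded by $C$, independently of $K$. So $J$ and $\omega$ are nonnegative functions
with bounded Hessian on a complete manifold. Hence $|\nabla J|^2\le CJ$ and $|\nabla\omega|^2\le C\omega$. Bochner's
formula, with $\Delta\ell=J-\omega-s|\nabla\ell|^2$, then yields
\begin{equation}\label{bochner}
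\Delta|\nabla\ell|^2\ge2|\nabla^2\ell|^2-C\big(|\nabla\ell|^2+J+\omega\big).
\end{equation}

We shall choose $\theta>0$ small and then $\gamma\le1/2$ small, always with $m:=2/(s\gamma)\ge3$. Define
\[
p=\frac{\rho^\gamma}{b^\gamma+\rho^\gamma},\qquad q=1-p,\qquad
\phi_0=\frac1{s\gamma}\log(b^\gamma+\rho^\gamma),\qquad E=pq|\nabla\ell|^2,
\]
and
\[
\phi=\phi_0-\theta E,\qquad\overline U=e^{s\phi}U,\qquad t=e^{2\phi},\qquad t_0=b^{2/s}.
\]
The upper bound in \eqref{sandwich} is clear. We have $e^{2\phi_0}=t_0q^{-m}=\rho^{2/s}p^{-m}$. Also $E\le Cpq$, while
$p\le\log(1/q)$ and $q\le\log(1/p)$. For small $\theta$ it follows that
\begin{equation}\label{tlow}
t\ge t_0q^{1-m},\qquad t\ge\rho^{2/s},
\end{equation}
and this gives the lower bound in \eqref{sandwich}.

Let $T=-\nabla^2\phi+d\phi\otimes d\phi-\frac12|\nabla\phi|^2I$. By \eqref{change} and \eqref{eq}, it remains to prove
that
\begin{equation}\label{goal}
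tI+2(S+T)>0\qquad\text{and}\qquad\tr(S+T)\ge\Theta(S+T),
\end{equation}
where $\Theta(Y)=2\tr\big(Y^2(tI+2Y)^{-1}\big)$.

We have $\nabla\phi_0=p\nabla\ell$ and $\nabla p=s\gamma pq\nabla\ell$. From these identities and \eqref{bochner},
\begin{gather*}
J-\Delta\phi_0-s|\nabla\phi_0|^2=qJ+p\omega+s(1-\gamma)pq|\nabla\ell|^2,\\
|\nabla E|\le Cpq|\nabla\ell|,\qquad|\nabla^2E|\le Cpq\sqrt{\cD},\\
\Delta E\ge pq\big(2|\nabla^2\ell|^2-C(|\nabla\ell|^2+J+\omega)\big).
\end{gather*}
Since $\tr T=-\Delta\phi-s|\nabla\phi|^2$ and $s(1-\gamma)\ge1/4$, we conclude that for all $\theta\le\theta_0(n)$
\begin{equation}\label{gain}
\tr(S+T)\ge(1-C_1\theta)\,qJ+\tfrac12p\omega+\theta pq\cD,\qquad C_1=C_1(n).
\end{equation}
The same formulas give $|T|\le Cp\sqrt{\cD}$. As $pq^{m-2}\le1/(m-1)$, inequality \eqref{tlow} implies
$p/t\le q/(t_0(m-1))$. Therefore
\begin{equation}\label{loss}
\frac{|T|}t\le\frac{C}{t_0(m-1)},\qquad\frac{|T|^2}t\le\frac{C\,pq\cD}{t_0(m-1)}.
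\end{equation}

\emph{Case} (i). Here $t\ge t_0q^{-2}>1$, and \eqref{bounds} gives $tI+2S\ge\frac{2t}{n+1}I$. For large $m$,
\eqref{loss} then gives $tI+2(S+\sigma T)\ge\frac t{n+1}I$ for $0\le\sigma\le1$. In the range
$t+2\lambda\ge t/(n+1)$, the derivative of $\lambda\mapsto2\lambda^2/(t+2\lambda)$ is at most $C|\lambda|/t$ in absolute
value. Hence
\[
\Theta(S+T)\le\Theta(S)+\frac Ct\big(|S|+|T|\big)|T|\le\Theta(S)+\theta qJ+\frac{C|T|^2}{\theta t},
\]
where we used $|S|^2\le J$ and $1/t\le q$. The eigenvalues $\lambda$ of $S$ satisfy $0<1+2\lambda\le2$, so that
\[
\frac{1+2\lambda}{t+2\lambda}\le\frac2{t+1}\le t^{-1/2}\le t_0^{-1/2}q.
\]
By \eqref{eq}, this gives $\Theta(S)\le t_0^{-1/2}qJ$. Altogether,
\[
\Theta(S+T)\le\big(t_0^{-1/2}+\theta\big)qJ+\frac{C}{\theta(m-1)}\,pq\cD.
\]
Choose $\theta$ so that $t_0^{-1/2}+\theta\le1-C_1\theta$, and then $m$ so that $C/(m-1)\le\theta^2$. Now \eqref{goal}
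follows from \eqref{gain}.

\emph{Case} (ii). Fix a small $\theta$ with $C_1\theta\le1/2$. By \eqref{loss} we can choose $m$ so that $|T|\le t/8$
and $8|T|^2/t\le\theta pq\cD$. Wherever the eigenvalues of $S$ lie in $[-t/8,t/8]$, we then have
$tI+2(S+T)\ge\frac t2I$ and
\[
\Theta(S+T)\le\frac{8J}t+\theta pq\cD.
\]
By \eqref{gain}, it suffices to check this condition on the eigenvalues, together with the inequality
$8J/t\le\frac12(qJ+p\omega)$. Put $t_1=256/t_0$ and $\rho_1=t_1^{s/2}>1$.

At a point where $t\ge t_1$, the condition on the eigenvalues follows from \eqref{bounds}. There we also have
$t\ge(t_1t_0q^{-2})^{1/2}=16/q$, so $8J/t\le qJ/2$.

At a point where $t\le t_1$, we have $\rho\le\rho_1$ by \eqref{tlow}. Lemma~\ref{local} gives
$|S|^2\le J\le C\rho_1/K$. Moreover,
\[
p\omega=KJ\frac{\rho^{\gamma-1}}{b^\gamma+\rho^\gamma}\ge\frac{KJ}{2\rho_1}.
\]
Since $t\ge t_0$, both requirements hold there once $K$ is large in terms of $n$ and $b$.
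\end{proof}

With these barriers we can compare any two complete hypersurfaces.

\begin{theorem}\label{unique}
Let $U_1$ and $U_2$ describe complete spacelike hypersurfaces of $\dS$ with $H=1$, with data $(\Lambda_1,\mu_1)$ and
$(\Lambda_2,\mu_2)$. If $\Lambda_1\subset\Lambda_2$ and $\mu_1\le\mu_2$, then $U_1\le U_2$ on $\Sn\setminus\Lambda_2$.
In particular, two such hypersurfaces with the same asymptotic boundary and the same measure at infinity coincide.
\end{theorem}

\begin{proof}
Let $Q$ be the function given by Lemma~\ref{dominate} for $U_1$. It is harmonic on $\Omega_2=\Sn\setminus\Lambda_2$. Fix
$b>1$ and $\varepsilon>0$, and let $\overline U$ be the supersolution given by Lemma~\ref{barrier}(i) for $U_2$ and
$\varepsilon Q$. Since $G\mu_1\le G\mu_2\le U_2\le\overline U/b$ and $\varepsilon Q\le\overline U$, near $\Lambda_1$ we
have
\[
U_1\le b^{1/2}G\mu_1+(1-b^{-1/2})\varepsilon Q\le\overline U.
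\]
Outside this neighbourhood $U_1$ is bounded, whereas $\overline U\ge U_2\to\infty$ at $\Lambda_2$. So the open set
$\{U_1>\overline U\}$ is relatively compact in $\Omega_2$, and by Lemma~\ref{compare} it is empty. Thus
\[
U_1\le\big((bU_2)^\gamma+(\varepsilon Q)^\gamma\big)^{1/\gamma},
\]
with $\gamma$ independent of $\varepsilon$. Let $\varepsilon\to0$ and then $b\to1$. The last assertion follows from
Lemma~\ref{corr}.
\end{proof}

\section{Spacelike hypersurfaces with prescribed measure at infinity}

We shall produce solutions from barriers by solving a penalized equation on the whole sphere. The interior estimates
which this requires are of the type found by Guan and Wang \cite{GW} and Chen \cite{Ch} for conformally invariant
equations. We include the proof, which is short for the harmonic mean.

\begin{lemma}\label{interior}
Let $w$ be a smooth admissible solution of $\hm(W[w])=f(x,w)$ on an open set $D\subset\Sn$, where $f$ is smooth and
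positive on $\Sn\times\R$. On each compact subset of $D$, the derivatives of $w$ of any given order, and $W[w]^{-1}$,
are bounded in terms of $f$ and $\sup_D|w|$.
\end{lemma}

\begin{proof}
Admissibility gives $\nabla^2e^{-w}\ge-\frac12(e^w+e^{-w})I$. So $e^{-w}$ is semiconvex, and $|\nabla w|$ is locally
bounded. In M\"obius coordinates the equation keeps its form, with another $f$ and with
\[
W=(e^{2w}-|Dw|^2)I-2D^2w+2\,Dw\otimes Dw.
\]
Put $V=-\Delta w$. Since $W>0$, we have $|D^2w|\le C(1+V_+)$. Applying $\Delta$ to the equation and using concavity, we
get $F^{ij}\Delta W_{ij}\ge-C(1+|D^2w|)$. Expanding,
\[
F^{ij}V_{ij}\ge|D^2w|^2\tr F-2F^{ij}w_{ik}w_{jk}-C\big(1+|DV|+|D^2w|\big).
\]
As $D^2w=-W/2+O(1)$, it follows from \eqref{F} that $F^{ij}w_{ik}w_{jk}\le C$. Hence
$F^{ij}V_{ij}\ge V^2/(2n)-C(1+|DV|)$.

Let $\eta$ be a cutoff function. At a positive maximum of $\eta^2V$ we have $|DV|\le CV/\eta$ and
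$F^{ij}V_{ij}\le CV/\eta^2$. Therefore $\eta^2V\le C$, and $W$ is locally bounded. Since $\tr W^{-1}=n/f$, the equation
is locally uniformly elliptic, and the Evans--Krylov and Schauder estimates finish the proof.
\end{proof}

\begin{lemma}\label{perron}
Let $\Omega\subset\Sn$ be a domain whose complement $\Lambda$ has at least two points. Let $\underline w$ be a
continuous function on $\Omega$ which is a supremum of subsolutions, with $\underline w\ge w_\Lambda-c$ for some
constant $c$. If there is a supersolution $\overline w\ge\underline w$ on $\Omega$, then there is a complete solution
$w\ge\underline w$ on $\Omega$ which lies below every such supersolution.
\end{lemma}

\begin{proof}
Let $\varphi\in C^\infty(\Sn)$. Let $\beta$ be a smooth unbounded function on $\R$, with $\beta=0$ on $(-\infty,0]$ and
$\beta'>0$ on $(0,\infty)$. We claim that
\begin{equation}\label{penal}
\cF[w]=\beta(\varphi-w)
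\end{equation}
has an admissible solution on $\Sn$.

At a maximum point of any admissible solution we have $\cF[w]\ge1$, so $w\le\max\varphi$. At a maximum point of
$\varphi-w$ we use \eqref{AM}, and find that
\begin{equation}\label{penbound}
\beta(\varphi-w)\le1+\tfrac2n\max|\Delta_0\varphi|\quad\text{on }\Sn.
\end{equation}
So $|w|$ is bounded, and Lemma~\ref{interior} bounds all derivatives. The linearization of \eqref{penal} is
$-2F^{ij}\nabla_i\nabla_j$ plus lower order terms. Its zeroth order coefficient $2e^{2w}(\tr F-1)+\beta'(\varphi-w)$ is
nonnegative, and it is positive at a maximum point of $w$. The linearization is therefore invertible. For $\varphi=0$
there is a constant solution, and the claim follows by the continuity method along $\sigma\varphi$, $0\le\sigma\le1$.

Exhaust $\Omega$ by open sets $D_j\Subset D_{j+1}\Subset\Omega$. Choose $\varphi_j\in C^\infty(\Sn)$ such that
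\[
\varphi_j\le\underline w\ \text{ on }\Omega,\qquad\varphi_j\le\underline w-1\ \text{ on }D_j,\qquad
\varphi_j\ge\underline w-1/j\ \text{ on }\partial D_{j+1}.
\]
By \eqref{penbound}, if $\beta=\beta_j$ is steep enough, a solution $w_j$ of \eqref{penal} with $\varphi=\varphi_j$
satisfies $w_j\ge\varphi_j-1/j$. Now $w_j+2/j$ is a supersolution, so Lemma~\ref{compare} gives
$w_j+2/j\ge\underline w$ in $D_{j+1}$. For $j\ge3$ it follows that $w_j>\varphi_j$ in $D_j$, and so $w_j$ is a solution
there.

Let $\overline w\ge\underline w$ be a supersolution. By \eqref{wL}, the open set $\{w_j>\overline w\}$ is relatively
compact in $\Omega$. On it $w_j>\varphi_j$, so $w_j$ is a solution there as well. By Lemma~\ref{compare} this set is
empty. By Lemma~\ref{interior}, a subsequence of $w_j$ converges to a solution $w$ on $\Omega$, and
$\underline w\le w\le\overline w$ for every such $\overline w$. It is complete because $e^wd$ has a positive lower
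bound.
\end{proof}

Let us call a nonempty compact set $\Lambda\subset\Sn$ \emph{attainable} if its complement is connected and carries a
complete conformal metric with
\begin{equation}\label{attain}
J\ge c\,|S|^2\quad\text{for some constant }c>0.
\end{equation}
Equivalently, the scalar curvature is at least a positive multiple of $|\Ric|^2$. A point is attainable, since its
complement carries a flat metric. We can now state and prove the classification.

\begin{theorem}\label{main}
Let $n\ge3$. Assign to each complete spacelike hypersurface of $\dS$ with $H=1$ its asymptotic boundary $\Lambda$ and
its measure at infinity $\mu$. This is a bijection onto the set of all pairs $(\Lambda,\mu)$, with $\Lambda$ attainable
and $\mu$ a finite measure on $\Lambda$, other than the pairs $(\{\xi\},0)$.

Moreover, fix an attainable set $\Lambda$ with at least two points, and let $U_\mu$ be the solution with data
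$(\Lambda,\mu)$. Then, for some $\gamma=\gamma(n)>0$,
\begin{equation}\label{two}
\max\{U_0,G\mu\}\le U_\mu\le\big((2U_0)^\gamma+(G\mu)^\gamma\big)^{1/\gamma}.
\end{equation}
The map $\mu\mapsto U_\mu$ is a homeomorphism onto its image, for the weak-$*$ topology of measures and the
$C^\infty_{\rm loc}$ topology of functions on $\Sn\setminus\Lambda$.
\end{theorem}

\begin{proof}
The asymptotic boundary is attainable by Lemma~\ref{apriori}, and the assignment is injective by
Theorem~\ref{unique}. Theorem~\ref{structure} and the slices settle the case of one point. So let $\Lambda$ be
attainable, with at least two points. We shall use the elementary inequality
\begin{equation}\label{elem}
(x^\gamma+y^\gamma)^{1/\gamma}\le(1+\delta)x+C_{\delta,\gamma}\,y\qquad(x,y\ge0,\ \delta>0).
\end{equation}

We first find one complete solution. A metric satisfying \eqref{attain} has $|S|\le\sqrt n/c$. A large constant
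multiple of it therefore has $|S|\le1/4$ and $J\ge4|S|^2$, so it is a supersolution. Its hypersurface is complete, with
$I/3\le B\le3I\le nI$. By Lemma~\ref{convex}, this supersolution lies above $w_\Lambda$. Lemma~\ref{perron} now gives a
complete solution $U_*=h_*+P_*$ on $\Omega=\Sn\setminus\Lambda$. By Theorem~\ref{structure}, $P_*>0$.

Next we find a solution with zero measure. For $0<b<1$, let $\overline U_b$ be the supersolution given by
Lemma~\ref{barrier}(ii) for $U_*$. Since $\overline U_b\ge bU_*$, it lies above $w_\Lambda-c_b$ for some constant
$c_b\ge0$. By Lemma~\ref{perron} it then lies above some complete solution. By Lemma~\ref{convex} it therefore lies
above $w_\Lambda$ itself. Lemma~\ref{perron}, applied with $\underline w=w_\Lambda$, gives a complete solution
$U_0=h_0+P_0$ with $U_0\le\overline U_b$ for all $b$. By \eqref{sandwich} and \eqref{elem},
\[
h_0\le U_0\le2bh_*+C_bP_*.
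\]
The harmonic function $h_0-2bh_*$ lies below a multiple of $P_*$, so $h_0\le2bh_*$. Letting $b\to0$, we get $h_0=0$.

Now let $\mu\ne0$ be a finite measure on $\Lambda$. Apply Lemma~\ref{barrier}(i) to $U_0$, with $b=2$ and $Q=G\mu$. The
resulting supersolution lies above $\underline w=\max\{w_\Lambda,s^{-1}\log G\mu\}$, which is a supremum of
subsolutions. Lemma~\ref{perron} gives a complete solution $U=h+P$ with
\begin{equation}\label{trap}
G\mu\le U\le\big((2U_0)^\gamma+(G\mu)^\gamma\big)^{1/\gamma}.
\end{equation}
These inequalities identify the measure of $U$. The first gives $h\ge G\mu$. The second and \eqref{elem} give
$h-(1+\delta)G\mu\le C_\delta U_0=C_\delta P_0$, whence $h\le(1+\delta)G\mu$ for all $\delta>0$. Thus $h=G\mu$ and
$U=U_\mu$. Theorem~\ref{unique} supplies the remaining inequality $U_0\le U_\mu$ in \eqref{two}.

Finally, let $\mu_j\to\mu$ weakly. Then $G\mu_j\to G\mu$ locally uniformly in $\Omega$. By \eqref{two} and
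Lemma~\ref{interior}, every subsequence of $U_{\mu_j}$ has a further subsequence which converges smoothly to a solution
$U\ge U_0$. This solution is complete and satisfies \eqref{trap}, so it is $U_\mu$. Conversely, suppose that
$U_{\mu_j}\to U_\mu$. The total masses of the $\mu_j$ are bounded, because $G\ge1$. By what we have just shown, every
weak limit point of $\mu_j$ equals $\mu$.
\end{proof}

We write $\Sigma(\Lambda,\mu)$ for the hypersurface with data $(\Lambda,\mu)$.

\begin{corollary}\label{symmetry}
An isometry of $\dS$ which preserves the time orientation, and induces the M\"obius map $\Psi$ on $\mathcal J^+$,
carries $\Sigma(\Lambda,\mu)$ to $\Sigma\big(\Psi(\Lambda),\Psi_*(|\Psi'|^s\mu)\big)$. In particular, every symmetry of
the data is a symmetry of the hypersurface, and $\Sigma(\Lambda,0)$ has all the M\"obius symmetries of $\Lambda$.
\end{corollary}

\begin{proof}
The isometry maps $(1,x)$ to $|\Psi'(x)|^{-1}(1,\Psi(x))$, so the new solution takes the value $|\Psi'(x)|^{-s}U(x)$ at
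$\Psi(x)$. Since $G(\Psi(x),\Psi(y))=|\Psi'(x)|^{-s}|\Psi'(y)|^{-s}G(x,y)$, its measure is the stated one. Now apply
Theorem~\ref{unique}.
\end{proof}

Theorem~\ref{main} should be compared with the classification of constant mean curvature hypersurfaces in Minkowski
space, begun by Treibergs \cite{Tr} and completed by Bonsante, Seppi and Smillie \cite{BSS}. In de Sitter space,
Montiel \cite{Mo2} and Spruck and Xiao \cite{SX} constructed complete hypersurfaces with $H>1$ asymptotic to the
boundary of a domain in $\mathcal J^+$. For $H=1$ the asymptotic boundary is polar, and it does not determine the
hypersurface. The closest results that we know concern other equations. Li and Nguyen \cite{LN} prove existence and
uniqueness for homogeneous conformally invariant equations with finitely many prescribed poles. Karakhanyan \cite{Ka}
characterizes the singular sets of complete scalar flat metrics. The idea of labelling the solutions of a nonlinear
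equation by a measure comes from the theory of boundary traces of semilinear equations \cite{MV}.

\section{Attainable sets. Consequences in the steady state space}

Outside a borderline range, attainability is decided by dimension. The threshold $s=(n-2)/2$ is the one found by Schoen
and Yau \cite{SY} for conformal metrics of nonnegative scalar curvature.

\begin{theorem}\label{dimension}
Every nonempty compact set of upper Minkowski dimension less than $s$ is attainable. Every attainable set has finite
$s$-dimensional Hausdorff measure.
\end{theorem}

\begin{proof}
Let the upper Minkowski dimension of $\Lambda$ be less than $\sigma$, where $\sigma<s$. Then $\Sn\setminus\Lambda$ is
connected. For $j\ge0$ let $\Lambda_j$ be a maximal $2^{-j}$-separated subset of $\Lambda$. The measure
$\lambda=\sum_j2^{-j\sigma}\sum_{\xi\in\Lambda_j}\delta_\xi$ is finite. With $\alpha=s+\sigma<n-2$, put
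\[
V=\int|x-\xi|^{-\alpha}d\lambda(\xi),\qquad V_2=\int|x-\xi|^{-\alpha-2}d\lambda(\xi).
\]
Then $V\ge c\,d^{-s}$, so the metric $V^{2/s}g_0$ is complete. For $r=|x-\xi|$ one computes
\[
\cL r^{-\alpha}=(n-2-\alpha)\Big(\alpha r^{-\alpha-2}+\frac{n-\alpha}4r^{-\alpha}\Big),
\]
whence $\cL V\ge cV_2$. On the other hand, $V+|\nabla^2V|+|\nabla V|^2/V\le CV_2$ and $V_2\le d^{-2}V$. By
\eqref{change} and \eqref{cov}, our metric satisfies $|S|\le CV^{-1-2/s}V_2$, and the last quantity is both bounded and
at most $CJ$. This gives \eqref{attain}.

Now let $\Lambda$ be attainable, with at least two points. Let $U=G\lambda$ be a complete solution, with
$\lambda=\mu+\nu$ as in \eqref{riesz}. By Lemma~\ref{convex} and \eqref{wL}, $U\ge c\,d^{-s}$. Averaging over a ball
$B_r(\xi)$ with $\xi\in\Lambda$, we get
\[
c\,r^{-s}\le C\int(|y-\xi|+r)^{-2s}d\lambda(y).
\]
If $\lambda(B_t(\xi))\le\varepsilon t^s$ for all small $t$, the right-hand side is at most $C\varepsilon r^{-s}+O(1)$ as
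$r\to0$. So $\limsup_{t\to0}t^{-s}\lambda(B_t(\xi))$ has a positive lower bound independent of $\xi\in\Lambda$. The
Vitali covering lemma gives the conclusion.
\end{proof}

\begin{corollary}\label{finite}
Given distinct points $\xi_1,\dots,\xi_k\in\mathcal J^+$, $k\ge2$, the complete spacelike hypersurfaces with $H=1$ and
asymptotic boundary $\{\xi_1,\dots,\xi_k\}$ are parametrized by their masses
$(\mu\{\xi_1\},\dots,\mu\{\xi_k\})\in[0,\infty)^k$. For $k=2$ they are all rotational.
\end{corollary}

\begin{proof}
Finite sets are attainable by Theorem~\ref{dimension}, so Theorem~\ref{main} applies. For $k=2$, make the two points
antipodal and use Corollary~\ref{symmetry}.
\end{proof}

The next corollary shows that the first assertion of Theorem~\ref{dimension} fails in dimension $s$ when $n$ is even.

\begin{corollary}\label{cylinders}
Let $1\le k\le n-1$. A round sphere $\mathbb S^{k-1}\subset\Sn$ is attainable if and only if $k-1<s$. In that case
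$\Sigma(\mathbb S^{k-1},0)$ is the hyperbolic cylinder $\mathbb H^k\times\mathbb S^{n-k}$ whose factors have radii
$\sinh r$ and $\cosh r$, where $\tanh r=k/(n-k)$.
\end{corollary}

\begin{proof}
The complement of $\mathbb S^{k-1}$ is conformal to the unit product $\mathbb H^k\times\mathbb S^{n-k}$. The M\"obius
stabilizer of $\mathbb S^{k-1}$ acts on this product transitively and isometrically. If the sphere is attainable, then
by Corollary~\ref{symmetry} the metric of $\Sigma(\mathbb S^{k-1},0)$ is $e^{2r}$ times the product metric, for a
constant $r$. The eigenvalues of $S$ are $-e^{-2r}/2$ and $e^{-2r}/2$, with multiplicities $k$ and $n-k$. Admissibility
means $r>0$, and by \eqref{SB} the principal curvatures are then $\coth r$ and $\tanh r$. The equation
$k\coth r+(n-k)\tanh r=n$ has a positive root exactly when $k<n/2$, namely $\tanh r=k/(n-k)$. Conversely, this root
gives a complete solution.
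\end{proof}

For sets whose Hausdorff dimension is at most $s$ and whose upper Minkowski dimension is at least $s$, we have no
general test for attainability simpler than \eqref{attain}. We finish by reading the classification inside a fixed
steady state space, where the two boundedness conditions of \cite{AA} become conditions on the data.

\begin{theorem}\label{steady}
The complete spacelike hypersurfaces with $H=1$ in $\mathcal H^{n+1}_\xi$ are exactly the $\Sigma(\Lambda,\mu)$ with
$\xi\in\Lambda$. For each of them
\[
\inf\,\ip\psi a=\mu(\{\xi\})^{1/s}.
\]
Thus $\Sigma(\Lambda,\mu)$ is bounded away from the past infinity if and only if $\mu$ has an atom at $\xi$. It is
bounded away from the future infinity if and only if it is a slice $L_\tau$.
\end{theorem}

\begin{proof}
Let $u=\ip\psi a$ and $v=\ip Na>0$. The identities \eqref{uv} hold for every $\xi\in\Sn$. If $\xi\notin\Lambda$, they
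give $u=-v<0$ at $x=\xi$. If $\xi\in\Lambda$, then $u>0$ everywhere by Lemma~\ref{convex}. This proves the first
assertion.

By \eqref{uv}, $(u+v)/2=(U/G(\cdot,\xi))^{1/s}$. The infimum of $U/G(\cdot,\xi)$ is $\mu(\{\xi\})$, because $G\mu$ is
the greatest harmonic minorant of $U$. We have $u\le(u+v)/2$, and $v^2-u^2\to0$ along an Omori--Yau sequence for $-u$.
So $u$ and $(u+v)/2$ have the same infimum.

If $\Lambda$ contains a point $\xi'\ne\xi$, then $u\ge(u+v)/(n+1)\to\infty$ as $x\to\xi'$. Hence a hypersurface bounded
away from the future infinity has $\Lambda=\{\xi\}$, and Theorem~\ref{structure} applies.
\end{proof}

A complete spacelike hypersurface of constant mean curvature between two slices has $H=1$, by
\cite[Theorem 3]{AA}. Theorem~\ref{steady} then shows that it is a slice, so the two-dimensional conclusion of that
theorem holds in all dimensions. Characterizations of the slices under other hypotheses, on the higher order mean
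curvatures, can be found in \cite{ABL,BLV}. On the other hand, a bound from the past gives no rigidity when $n\ge3$,
even for $H=1$. Every compact set of upper Minkowski dimension less than $(n-2)/2$ which contains $\xi$, with any finite
measure on it having an atom at $\xi$, yields a different complete example.

\end{document}
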